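\documentclass[11pt,fleqn]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\pc}{\mathbin{|}}
\newcommand{\msg}[2]{\bar{#1}\langle #2\rangle}
\newcommand{\call}[2]{#1\langle #2\rangle}
\newcommand{\bx}{\{\vec b/\vec x\}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\ssteps}{\twoheadrightarrow}
\newcommand{\ans}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\RS}{\mathrel{\mathcal{S}}}
\newcommand{\RB}{\mathrel{\mathcal{B}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
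\newcommand{\Ctx}{\mathsf{C}}
\newcommand{\Grd}{\mathsf{G}}
\newcommand{\Fun}{\mathsf{F}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\sy}{\mathrm{s}}
\newcommand{\as}{\mathrm{a}}
\newcommand{\rn}[1]{\textup{(#1)}}

\begin{document}

\title[Ground Bisimulation up to Context is Sound]
{Ground Bisimulation up to Context is Sound for the Asynchronous $\pi$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that ground bisimulation up to arbitrary contexts and arbitrary
name substitutions is sound for the asynchronous $\pi$-calculus. This
holds for strong and weak bisimilarity, in their synchronous and their
asynchronous forms. The technique can be combined with transitivity in
the strong cases and with expansion in the weak cases, except for one
combination, for which we give a counterexample and a repair.
\end{abstract}

\maketitle

\section{Introduction}

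The asynchronous $\pi$-calculus \cite{HT91,Bou92} is the fragment of the
$\pi$-calculus in which an output has no continuation and is not part of
a choice. In the absence of a test for equality of names it has a
particularly simple notion of bisimulation. It suffices to examine each
input once, with fresh names as the values received. The resulting
\emph{ground} bisimilarity is preserved by all name substitutions, is a
congruence, and coincides with early bisimilarity
\cite{ACS98,San00,SW01}.

Bisimulations tend to be infinite, and in practice one exhibits a smaller
relation and appeals to an up-to technique. One of the most effective is
\emph{bisimulation up to context} \cite{San98}, which allows a context
common to two derivatives to be discarded. For weak bisimilarity it is
usually combined with the expansion preorder \cite{AH92,SM92}. It is a
central tool, for instance, in full abstraction proofs for encodings of
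the $\lambda$-calculus \cite{San00,SX18}.

The known forms of this technique for the $\pi$-calculus bring back the
quantification over substitutions that ground bisimilarity removes. They
use the early input clause and exclude holes under input prefixes, or
they ask that the candidate relation contain the substitution instances
of its pairs \cite{San98,SW01,SX18,MPS21}. In the full $\pi$-calculus
some such precaution is unavoidable, because bisimilarity is not a
congruence. Whether it is needed in the asynchronous calculus, that is,
whether bisimulation up to substitution and up to arbitrary contexts is
sound there, has been an open problem; see \cite{DHS19,PS19}. Durier,
Hirschkoff and Sangiorgi \cite{DHS19} avoid substitutions by using a
different method, unique solution of equations, which requires a
condition on divergence.

In this paper we show that no precaution is needed. We treat strong and
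weak bisimilarity, both with the usual, synchronous, input clause and
with the asynchronous input clause of Amadio, Castellani and Sangiorgi
\cite{ACS98}. In all four cases ground bisimulation up to arbitrary
contexts and substitutions is sound. In the two strong cases one may even
reason up to the entire congruence generated by the candidate relation
and bisimilarity. In the two weak cases one may add expansion on the side
of the challenger and weak bisimilarity on the side of the defender.
There is one exception. The \emph{asynchronous} expansion preorder can be
combined with arbitrary contexts, but we show that it cannot be combined
with arbitrary substitutions. A restriction on the clause for outputs
restores soundness.

These results cannot be obtained from the theory of respectful functions
\cite{San98} or from the companion \cite{Pou16}: we show that, for ground
bisimulation, no respectful function contains the closure under contexts.
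The reason is that a substitution can identify two channels and so create
a communication. This one step of the instance corresponds to \emph{two}
consecutive steps of the original process, an output and an input.
Substitution is thus an operator with lookahead, and such operators can
make bisimulation up to context unsound even when bisimilarity is a
congruence \cite{San98}.

Our approach resembles the proof, by van Glabbeek, Luttik and
Spaninks \cite{GLS20}, that rooted divergence-preserving branching
bisimilarity is a congruence for recursion. They split the transitions of
a substitution instance into those inherited from the open expression and
those due to the substitution, and they detect the second kind by a
visible transition of the open expression. They verify the clauses of
their up-to technique in stages, proving a one-step clause for the whole
closure before using it repeatedly for longer computations. They also
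place a special condition on first steps inside the technique itself. We
work with names rather than process variables. Visible transitions
are treated first, for the whole closure, and are then used twice to
account for a communication. Our restriction on outputs, which are the
first of these two steps, is loosely analogous to their root condition.

The description of a communication as an output followed by an input is
the basis of the known proofs that ground bisimilarity is preserved by
substitution \cite{ACS98,San00,SW01}; see also Selinger's feedback axiom
\cite{Sel97}. Allowing different techniques in different clauses is an
idea from \cite{ABLP16,BLP19}, where it is used for $\lambda$-calculi.
The new arguments here are in Propositions~\ref{prop:respectful},
\ref{prop:unsound} and~\ref{prop:modular}, Lemma~\ref{lem:echo} and
Theorem~\ref{thm:weak}. The supporting lemmas are close to familiar ones.
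We prove them because we need them for relations that are not yet known
to be bisimulations.

Our calculus is polyadic and has guarded choice, replication and
recursive definitions. It has no matching operator, since with matching
ground bisimilarity is not preserved by substitution. We do not treat
typed or divergence-sensitive equivalences.

\section{Ground bisimulation up to context}\label{sec:defs}

We assume an infinite set of \emph{names} $a,b,c,\dots,x,y,z$. Processes
and prefixes have the syntax
\[
  P ::= \msg{a}{\vec b} \ \Big|\ \sum_{i\in I}\pi_i.P_i \ \Big|\ P\pc P
        \ \Big|\ \nu a\,P \ \Big|\ {!P} \ \Big|\ \call{A}{\vec b}
  \qquad\qquad
  \pi ::= a(\vec x) \ \Big|\ \tau\enskip.
\]
Here $I$ is finite, the names in $\vec x$ are distinct, and each constant
$A$ has a definition $A(\vec x)\triangleq P$ in which all free names of
$P$ are among $\vec x$. The empty sum is written $\nil$, and empty tuples
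are omitted. Input prefixes and restrictions bind names, and
$\alpha$-convertible processes are identified. A \emph{substitution}
$\sigma$ is a function on names that moves only finitely many of them; it
is applied to processes without capture. A name $e$ is \emph{fresh} for a
process if it is not free in it, and fresh for $\sigma$ if
$\sigma^{-1}(e)=\{e\}$.

A \emph{label} $\mu$ is $\tau$, an \emph{input} $a(\vec x)$, or an
\emph{output} $(\nu D)\msg{a}{\vec b}$, where $D$ is a set of names that
occur in $\vec b$ and differ from $a$. The names in $\vec x$ and $D$ are
the \emph{bound} names of these labels. Transitions are derived with the
following rules and the mirror images of \rn{par} and \rn{com}.
\begin{gather*}
\rn{out}\ \frac{}{\msg{a}{\vec b}\step{\msg{a}{\vec b}}\nil}
\qquad
\rn{sum}\ \frac{j\in I}{\sum_{i\in I}\pi_i.P_i\step{\pi_j}P_j}
\qquad
\rn{par}\ \frac{P\step{\mu}P'}{P\pc Q\step{\mu}P'\pc Q}
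\\[1ex]
\rn{com}\ \frac{P\step{(\nu D)\msg{a}{\vec b}}P'\qquad Q\step{a(\vec x)}Q'}
               {P\pc Q\step{\tau}\nu D\,(P'\pc Q'\bx)}
\qquad
\rn{open}\ \frac{P\step{(\nu D)\msg{a}{\vec b}}P'}
                {\nu e\,P\step{(\nu D\cup\{e\})\msg{a}{\vec b}}P'}
\\[1ex]
\rn{res}\ \frac{P\step{\mu}P'}{\nu e\,P\step{\mu}\nu e\,P'}
\qquad
\rn{rep}\ \frac{P\pc{!P}\step{\mu}P'}{!P\step{\mu}P'}
\qquad
\rn{def}\ \frac{P\bx\step{\mu}P'\quad A(\vec x)\triangleq P}
               {\call{A}{\vec b}\step{\mu}P'}
\end{gather*}
In \rn{par} the bound names of $\mu$ are fresh for $Q$. In \rn{com} the
names in $D$ are fresh for $Q$, and $\vec b$ and $\vec x$ have the same
length. In \rn{open} the name $e$ occurs in $\vec b$ but not in
$D\cup\{a\}$, and in \rn{res} it does not occur in $\mu$.

\emph{Structural congruence} is the least congruence under which parallel
composition is associative and commutative with unit $\nil$, restrictions
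commute, $\nu e\,\nil=\nil$, $\nu e\,(P\pc Q)=P\pc\nu e\,Q$ for $e$ fresh
for $P$, ${!P}=P\pc{!P}$, and constants equal their unfoldings.
Structurally congruent processes have the same transitions, up to
structural congruence of the targets \cite{SW01}. We therefore identify
them. For an output label $o=(\nu D)\msg{a}{\vec b}$ we put
\[
  o\cdot P \;=\; \nu D\,(\msg{a}{\vec b}\pc P)\enskip.
\]
We use the following standard facts, which are proved by induction on
derivations (cf.\ \cite[Chapters 1 and 5]{SW01}). The first one expresses
asynchrony.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item\label{b:out} If $o$ is an output, then $P\step{o}P'$ if, and only
  if, $P=o\cdot P'$.
\item\label{b:sub} If $P\step{\mu}P'$ and the bound names of $\mu$ are
  fresh for $P$ and $\sigma$, then $P\sigma\step{\mu\sigma}P'\sigma$.
\item\label{b:rep} If ${!P}\step{\mu}P''$, then $P\pc P\step{\mu}P'$ for
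  some $P'$ with $P''=P'\pc{!P}$.
\item\label{b:fn} If $P\step{\mu}P'$, then every name that occurs in
  $\mu$ or is free in $P'$ is free in $P$ or bound in $\mu$.
\end{enumerate}
\end{lem}

Let $\ssteps$ denote a sequence of zero or more $\tau$-transitions. Let
$\step{(\tau)}$ denote at most one $\tau$-transition, and let
$\step{(\mu)}$ be $\step{\mu}$ when $\mu\neq\tau$. The relations that we
study differ only in how a process may answer a transition of its
partner, so we define them together.

\begin{defi}\label{def:answer}
A \emph{mode} consists of a \emph{strength}, which is strong, short or
weak, and a \emph{style} $\kappa$, which is synchronous ($\sy$) or
asynchronous ($\as$). A \emph{direct answer} of $Q$ to $\mu$, with result
$Q'$, is a computation
\[
  Q\step{\mu}Q'\ \text{ (strong)},\qquad
  Q\step{(\mu)}Q'\ \text{ (short)},\qquad
  Q\ssteps\step{(\mu)}\ssteps Q'\ \text{ (weak)}.
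\]
In the asynchronous style, $Q$ may also answer an input $a(\vec x)$ by an
\emph{echo}. This is a direct answer to $\tau$, with result $Q''$ say,
after which the message is left pending: the result of the echo is
$Q''\pc\msg{a}{\vec x}$. We write $Q\ans{\mu}Q'$ if $Q$ has an answer to
$\mu$ with result $Q'$ in the mode under consideration.
\end{defi}

\begin{defi}\label{def:sim}
Fix a mode, and let $\cS$ be a relation on processes. A pair $(P,Q)$
\emph{progresses to} $\cS$ if
\begin{itemize}
\item[(T)] whenever $P\step{\mu}P'$, with the bound names of $\mu$ fresh
  for $P$ and $Q$, there is an answer $Q\ans{\mu}Q'$ with $P'\RS Q'$.
\end{itemize}
It \emph{transfers outputs to} $\cS$ if (T) holds for all outputs $\mu$,
and it \emph{transfers inputs to} $\cS$ if (T) holds for all inputs
$\mu$. A relation has one of these properties if all its pairs do. A
\emph{simulation} is a relation that progresses to itself.

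For each style $\kappa$, \emph{strong bisimilarity} $\sim_\kappa$ is the
largest symmetric strong simulation, and \emph{weak bisimilarity}
$\approx_\kappa$ is the largest symmetric weak simulation.
\emph{Contraction} $\succeq_\kappa$ is the largest short simulation
contained in $\approx_\kappa$.
\end{defi}

The relations $\sim_\sy$ and $\approx_\sy$ are the usual ground
bisimilarities, and $\sim_\as$ and $\approx_\as$ are the ground forms of
the asynchronous bisimilarities of \cite{ACS98}. Contraction is due to
Sangiorgi \cite{San17}. An \emph{expansion} is a short simulation whose
converse is a weak simulation in which every $\tau$-transition is
answered by at least one $\tau$-transition (see \cite{SM92}, and
\cite{NP00} for the asynchronous setting). Every expansion is contained
in $\succeq_\kappa$, so soundness results for contraction apply to
expansion too. Clearly
${\sim_\kappa}\subseteq{\succeq_\kappa}\subseteq{\approx_\kappa}$, and
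each synchronous relation is contained in its asynchronous counterpart.
All six relations are preorders; Corollary~\ref{cor:preorders} includes a
proof.

\begin{defi}\label{def:closure}
A relation is \emph{compatible} if it is reflexive and is preserved by
substitutions, guarded sums, parallel composition, restriction and
replication.

A \emph{context} $C$ is a process term with $n\geq0$ numbered holes, each
occurring once. Filling a hole may capture names. A hole is
\emph{guarded} if it lies under a prefix. For a relation $\cR$, let
$\Ctx(\cR)$ consist of all pairs
\[
  \bigl(C[P_1\sigma_1,\dots,P_n\sigma_n],\ C[Q_1\sigma_1,\dots,Q_n\sigma_n]\bigr)
\]
where $C$ is a context, the $\sigma_i$ are substitutions and
$P_i\R Q_i$ for all $i$. Let $\Grd(\cR)$ consist of the pairs that have
such a form with $\sigma_i$ injective for every unguarded hole $i$.
\end{defi}

A substitution can be pushed through a context to its holes, renaming
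binders on the way. Hence $\Ctx(\cR)$ is the least compatible relation
containing $\cR$. It is symmetric if $\cR$ is. The plain closure of $\cR$
under contexts, including those with holes under input prefixes, is
contained in $\Grd(\cR)$. We write $\cR\comp\cS$ for relational
composition and $\cR^*$ for reflexive-transitive closure. Both operations
preserve compatibility.

Transitions are invariant under permutations of names, and so is every
relation that will serve as the target $\cS$ in (T). We may therefore
choose the bound names of a label as we please. Unless stated otherwise
they are fresh for all other processes and substitutions at hand.

\begin{defi}\label{def:upto}
Let $\cR$ be a symmetric relation and $\kappa$ a style.
\begin{enumerate}
\item $\cR$ is a \emph{strong $\kappa$-bisimulation up to congruence} if,
  in the strong mode of style $\kappa$, it progresses to
  $\Ctx(\cR\cup{\sim_\kappa})^*$.
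\item $\cR$ is a \emph{weak $\kappa$-bisimulation up to context} if, in
  the weak mode of style $\kappa$, it progresses to
  ${\succeq_\kappa}\comp\Ctx(\cR)\comp{\approx_\kappa}$.
\end{enumerate}
\end{defi}

Neither notion asks anything about the transitions of substitution
instances of pairs in $\cR$.

\begin{exa}
Consider the link
$L(a,b)\triangleq a(x).\nu y\,(\msg{b}{y}\pc\call{L}{y,x})$; cf.\
\cite{San96}. The familiar law that links compose says that
$P=\nu b\,(\call{L}{a,b}\pc\call{L}{b,c})$ and $Q=\call{L}{a,c}$ are
weakly bisimilar. Each has just one transition, labelled $a(x)$. With
$\sigma=\{z/a,x/c\}$, the derivative of $Q$ is
$\nu z\,(\msg{c}{z}\pc Q\sigma)$. The derivative of $P$ can only perform
a $\tau$-transition to $\nu z\,(\msg{c}{z}\pc P\sigma)$, and hence
contracts to that process. So $\{(P,Q),(Q,P)\}$ is a weak
$\sy$-bisimulation up to context.
\end{exa}

The usual way to justify a technique is to show that it is respectful.
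Write $\cB\rightarrowtail\cS$ if $\cB$ progresses to $\cS$ and $\cB^{-1}$
progresses to $\cS^{-1}$. A function $\Fun$ on relations is
\emph{respectful} \cite{San98} if $\cB\subseteq\cS$ and
$\cB\rightarrowtail\cS$ together imply $\Fun(\cB)\subseteq\Fun(\cS)$ and
$\Fun(\cB)\rightarrowtail\Fun(\cS)$. The companion of \cite{Pou16} is an
example. This route is closed to us.

\begin{prop}\label{prop:respectful}
In no mode is there a respectful function $\Fun$ such that
$(C[P],C[Q])\in\Fun(\cR)$ for all relations $\cR$, all $(P,Q)\in\cR$ and
all one-hole contexts $C$.
\end{prop}
\begin{proof}
Let $\cE_0$ be the universal relation, and let $\cE_{n+1}$ be the largest
relation with $\cE_{n+1}\rightarrowtail\cE_n$. These relations form a
decreasing chain. If $\Fun$ is respectful, then
$\Fun(\cE_{n+1})\rightarrowtail\Fun(\cE_n)$, and so
$\Fun(\cE_n)\subseteq\cE_n$ by induction on $n$. It thus suffices to show
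that $\cE_6$ is not closed under contexts. Put
\begin{align*}
  K&=\nu b\,\bigl(\msg{a}{b}\pc c(x).(\bar x\pc b.[\,\cdot\,])\bigr),
  & P&=K[K[\bar d]],\\
  C&=\nu e\,\bigl(\msg{e}{a}\pc e(c).[\,\cdot\,]\bigr),
  & Q&=K[K[\nil]].
\end{align*}
No computation of $P$ or $Q$ contains a communication. To reach the hole
of one copy of $K$ takes three transitions: the output that extrudes $b$,
the input on $c$ and the input on $b$. The subterm in which $P$ and $Q$
differ is therefore still guarded after any five transitions, and
$(P,Q)\in\cE_6$.

On the other hand, $C[P]\step{\tau}P\{a/c\}$, and then two
communications suffice for each copy of $K$. So $C[P]$ can perform five
$\tau$-transitions followed by $\bar d$. As $d$ is not free in $C[Q]$, we
have $(C[P],C[Q])\notin\cE_6$.
\end{proof}

The difficulty is more than technical, for one of the four techniques of
Definition~\ref{def:upto} is unsound as it stands.

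\begin{prop}\label{prop:unsound}
There is a weak $\as$-bisimulation up to context that is not contained in
$\approx_\as$.
\end{prop}
\begin{proof}
Let $\Omega={!\tau.\nil}$, $U=\Omega\pc\bar d$ and
$W=\Omega\pc\tau.\bar d$. The only transition of $\Omega$ is
$\Omega\step{\tau}\Omega$, and those of $W$ are $W\step{\tau}W$ and
$W\step{\tau}U$. Put
\[
  P_1=c.(\bar c\pc U)+\tau.W,\qquad
  P=\bar a\pc P_1,\qquad
  Q=c.(\bar a\pc\bar c\pc U)+\tau.(\bar a\pc\Omega),
\]
and let $\cR=\{(P,Q),(Q,P)\}$.

The process $\nu a\,(P\{a/c\})$ has two transitions, both labelled
$\tau$, with targets $U\pc\nu a\,\bar a$ and $W\pc\nu a\,\bar a$. The
process $\nu a\,(Q\{a/c\})$ has only a $\tau$-transition, to
$\Omega\pc\nu a\,\bar a$. Since $\nu a\,\bar a$ has no transitions,
\begin{equation}\label{eq:loop}
  W\ \sim_\sy\ \nu a\,(P\{a/c\})\ \mathrel{\Ctx(\cR)}\
  \nu a\,(Q\{a/c\})\ \sim_\sy\ \Omega\enskip.
\end{equation}
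Next, the pair $(P_1,W)$ together with the identity relation is an
asynchronous expansion. Indeed, $W$ answers the input of $P_1$ by the
echo based on $W\step{\tau}U$, and it answers $P_1\step{\tau}W$ by
$W\step{\tau}W$. Conversely, $P_1$ answers any transition of $W$ by first
moving to $W$. So $P_1\succeq_\as W$.

We now check the transitions of $P$ and $Q$. Their inputs on $c$ lead to
the same process. Their $\tau$-transitions lead to $\bar a\pc W$ and
$\bar a\pc\Omega$, and by \eqref{eq:loop} these are related in both
directions by ${\sim_\sy}\comp\Ctx(\cR)\comp{\sim_\sy}$. The one
remaining transition is $P\step{\bar a}P_1$. It is answered by
$Q\step{\tau}\step{\bar a}\Omega$, and the results are related as
required by $P_1\succeq_\as W$ and \eqref{eq:loop}.

Nevertheless $P\not\approx_\as Q$. We have $P\ssteps\step{\bar d}$,
whereas $\tau$-transitions lead from $Q$ only to $\bar a\pc\Omega$, and
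neither that process nor $Q$ can perform $\bar d$.
\end{proof}

The counterexample uses asynchronous expansion together with a
non-injective substitution in an unguarded hole, directly after an
output. We shall prove that it suffices to exclude this one combination.

\begin{defi}\label{def:outcond}
A weak $\kappa$-bisimulation up to context $\cR$ satisfies the
\emph{output condition} if it transfers outputs to
\[
  \bigl({\succeq_\kappa}\comp\Grd(\cR)\comp{\approx_\kappa}\bigr)
  \ \cup\
  \bigl({\succeq_\sy}\comp\Ctx(\cR)\comp{\approx_\kappa}\bigr)\enskip.
\]
\end{defi}

For $\kappa=\sy$ the condition always holds. For $\kappa=\as$ it holds
whenever only synchronous contraction is used. It also holds whenever
arbitrary contexts are used but no explicit substitutions.

\section{The soundness proof}

The proof rests on an asymmetry between visible and internal transitions.
To match an internal transition of $P\sigma$ we may have to follow two
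visible transitions of $P$, and after the first of them we have left the
candidate relation for its closure. But to match a \emph{visible}
transition of $P\sigma$ we need only one visible transition of $P$. So
the visible clauses can be established for the whole closure before the
clause for $\tau$ is considered. In the asynchronous style an input can
be answered by a $\tau$-transition, which makes the input clause depend
on the $\tau$-clause again; this needs separate arguments.

Section~\ref{sec:instances} describes the transitions of substitution
instances. Section~\ref{sec:closure} derives the transfer properties of
$\Ctx(\cR)$, which already give soundness up to contexts and
substitutions in every mode. Section~\ref{sec:main} adds transitivity and
contraction. Unless a mode is specified, each statement holds in all six.

\subsection{Transitions of substitution instances}\label{sec:instances}

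\begin{defi}\label{def:latent}
A \emph{latent communication} of $P$ under $\sigma$ is a computation
\begin{equation}\label{eq:latent}
  P\step{o}P_1\step{c(\vec x)}P_2,\qquad o=(\nu D)\msg{a}{\vec b},
\end{equation}
such that $a\neq c$, $a\sigma=c\sigma$, the tuples $\vec b$ and $\vec x$
have the same length, and $D$ and $\vec x$ are disjoint and fresh for $P$
and $\sigma$. With it we associate the operation
\[
  \Phi(T)=\bigl(\nu D\,(T\bx)\bigr)\sigma
\]
on processes, and we call $\Phi(P_2)$ its \emph{result}.
\end{defi}

Whenever a latent communication is given we use the notation of this
definition. Neither $a$ nor $c$ is fresh for $\sigma$, so neither belongs
to $D$ or $\vec x$. By Lemma~\ref{lem:basic}(\ref{b:fn}), no name of
$\vec x$ occurs in $o$. Every compatible relation is preserved by $\Phi$
and by $T\mapsto o\cdot T$. Finally, $a\sigma=c\sigma$ gives
\begin{equation}\label{eq:phiecho}
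  \Phi(T\pc\msg{c}{\vec x})=(o\cdot T)\sigma
  \qquad\text{if $\vec x$ is fresh for $T$.}
\end{equation}

\begin{lem}\label{lem:instances}
Let $P\sigma\step{\mu}P'$. Then at least one of the following holds.
\begin{enumerate}
\item There is a transition $P\step{\mu_0}P_0$ with $\mu=\mu_0\sigma$ and
  $P'=P_0\sigma$.
\item $\mu=\tau$, and $P'$ is the result of a latent communication of $P$
  under $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
We choose a term representing $P$, with bound names fresh for $\sigma$,
and use induction on the derivation of the transition of $P\sigma$. We
distinguish cases by its last rule.
\begin{itemize}
\item For \rn{out} and \rn{sum} the first alternative holds.

\item For \rn{rep} and \rn{def}, the source of the premise is $T\sigma$
  for a term $T$ structurally congruent to $P$. The induction hypothesis
  for $T$ gives the claim.

\item For \rn{par}, let $P=U\pc V$ and apply the induction hypothesis to
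  the component that moves, say $U$. In the first alternative apply
  \rn{par} once. In the second, with latent communication
  $U\step{o}U_1\step{c(\vec x)}U_2$, apply it twice and note that
  $\Phi(U_2\pc V)=\Phi(U_2)\pc V\sigma$.

\item For \rn{com}, let $P=U\pc V$. Both premises have visible labels, so
  by induction they stem from transitions $U\step{o}U'$ and
  $V\step{c(\vec x)}V'$, with $o=(\nu D)\msg{a}{\vec b}$ and
  $a\sigma=c\sigma$. Moreover
  $P'=\bigl(\nu D\,(U'\pc V'\bx)\bigr)\sigma$. If $a=c$, then \rn{com}
  gives the first alternative. Otherwise
  $U\pc V\step{o}U'\pc V\step{c(\vec x)}U'\pc V'$ is a latent
  communication with result $P'$.

\item For \rn{res} and \rn{open}, let $P=\nu e\,U$ with $e$ fresh for
  $\sigma$. If the premise stems from a transition of $U$ labelled
  $\mu_0$, then $e$ occurs in the same positions of $\mu_0$ and
  $\mu_0\sigma$, so the same rule applies to that transition. Otherwise
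  the rule is \rn{res}, and $P'=\nu e\,\Phi(U_2)$ for a latent
  communication $U\step{o}U_1\step{c(\vec x)}U_2$. Since $e$ is fresh for
  $\sigma$, it differs from $a$ and $c$. If $e$ occurs in $\vec b$, apply
  \rn{open} to the first of these two transitions. If not, apply \rn{res}
  to both. Either way we obtain a latent communication of $P$ with result
  $P'$.\qedhere
\end{itemize}
\end{proof}

The next lemma says that answers can be combined in the same ways as
transitions.

\begin{lem}\label{lem:answers}
Let $Q\ans{\mu}Q_1$.
\begin{enumerate}
\item\label{a:sub} $Q\sigma\ans{\mu\sigma}Q_1\sigma$.
\item\label{a:static} The rules \rn{par}, \rn{res} and \rn{open}, with
  their side conditions, are valid for answers in place of transitions.
\item\label{a:com} If $\mu=(\nu D)\msg{a}{\vec b}$ and
  $Q_1\ans{a(\vec x)}Q_2$, with $\vec x$ fresh and of the same length as
  $\vec b$, then $Q\ans{\tau}\nu D\,(Q_2\bx)$.
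\item\label{a:weak} In the weak modes, $Q_0\ssteps Q$ and
  $Q_1\ssteps Q_2$ imply $Q_0\ans{\mu}Q_2$.
\end{enumerate}
\end{lem}
\begin{proof}
For (\ref{a:sub}) and (\ref{a:static}), apply
Lemma~\ref{lem:basic}(\ref{b:sub}) or the appropriate rules to the
transitions that make up the answer. For an echo under \rn{res}, use that
$\nu e\,(Q''\pc\msg{a}{\vec x})=\nu e\,Q''\pc\msg{a}{\vec x}$ when $e$
does not occur in $a(\vec x)$.

For (\ref{a:com}), Lemma~\ref{lem:basic}(\ref{b:out}) gives
$Q=\mu\cdot Q_1$ in the strong and short modes. In the weak modes it
gives $Q\ssteps\mu\cdot V$ for some $V$ with $V\ssteps Q_1$, and hence
$Q\ssteps\mu\cdot Q_1$. So it suffices to prove that
$\mu\cdot Q_1\ans{\tau}\nu D\,(Q_2\bx)$. A direct answer of $Q_1$ has the
form $Q_1\ssteps V_1\step{a(\vec x)}V_2\ssteps Q_2$, where both
$\tau$-sequences are empty unless the mode is weak. By \rn{par},
\rn{com}, \rn{res} and Lemma~\ref{lem:basic}(\ref{b:sub}),
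\[
  \mu\cdot Q_1\ \ssteps\ \mu\cdot V_1\ \step{\tau}\ \nu D\,(V_2\bx)
  \ \ssteps\ \nu D\,(Q_2\bx)\enskip.
\]
If the answer is an echo, then $Q_1\ans{\tau}Q''$ and
$Q_2=Q''\pc\msg{a}{\vec x}$, with $\vec x$ fresh for $Q''$. In that case
$\mu\cdot Q_1\ans{\tau}\mu\cdot Q''=\nu D\,(Q_2\bx)$.

In (\ref{a:weak}), only an echo followed by a transition
$Q''\pc\msg{a}{\vec x}\step{\tau}V$ needs attention. If this transition
is performed by $Q''$ alone, then $V$ is again the result of an echo.
Otherwise $Q''$ consumes the message. As the names $\vec x$ are distinct
and fresh for $Q''$, this means that $Q''\step{a(\vec x)}V$, so $V$ is
the result of a direct answer. The claim follows by induction on the
length of $Q_1\ssteps Q_2$.
\end{proof}

Parts (\ref{a:sub}) and (\ref{a:com}) together yield the following.

\begin{cor}\label{cor:feedback}
Given a latent communication \eqref{eq:latent} under $\sigma$, if
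$Q\ans{o}Q_1\ans{c(\vec x)}Q_2$, then $Q\sigma\ans{\tau}\Phi(Q_2)$.
\end{cor}

\subsection{Transfer properties of the closure}\label{sec:closure}

We first deal with contexts, and then with the substitutions in their
holes.

\begin{lem}\label{lem:contexts}
Let $\cS$ be compatible, let $C$ be a context, and let $P_i\RS Q_i$ for
every hole $i$ of $C$.
\begin{enumerate}
\item If $(P_i,Q_i)$ transfers outputs to $\cS$ for every unguarded hole
  $i$, then so does $(C[\vec P],C[\vec Q])$. The same holds for inputs.
\item If $(P_i,Q_i)$ progresses to $\cS$ for every unguarded hole $i$,
  then so does $(C[\vec P],C[\vec Q])$.
\end{enumerate}
\end{lem}
\begin{proof}
Each statement is proved by induction on $C$. By compatibility, the two
fillings of any subcontext are related by $\cS$.
\begin{itemize}
\item If $C$ is a hole, the claim is the assumption. If $C$ is a message
  or a constant, every transition is its own answer.

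\item If $C$ is a sum, a transition removes the prefix of one summand. It
  is answered by removing the same prefix on the other side.

\item Let the pair be $(U_1\pc U_2,V_1\pc V_2)$. A transition derived
  with \rn{par} is matched by the induction hypothesis,
  Lemma~\ref{lem:answers}(\ref{a:static}) and compatibility. The rule
  \rn{com} concerns only the second statement. Let its premises be
  $U_1\step{o}U_1'$ and $U_2\step{a(\vec x)}U_2'$, with
  $o=(\nu D)\msg{a}{\vec b}$. By induction $V_1\ans{o}V_1'$ and
  $V_2\ans{a(\vec x)}V_2'$, with $U_1'\RS V_1'$ and $U_2'\RS V_2'$. Then
  $V_1\pc V_2\ans{o}V_1'\pc V_2\ans{a(\vec x)}V_1'\pc V_2'$, so
  Lemma~\ref{lem:answers}(\ref{a:com}) gives
  $V_1\pc V_2\ans{\tau}\nu D\,(V_1'\pc V_2'\bx)$. By compatibility,
  $\cS$ relates $\nu D\,(U_1'\pc U_2'\bx)$ to this result.

\item Let the pair be $(\nu e\,U,\nu e\,V)$. After renaming the bound
  names of its label, a transition of $\nu e\,U$ is derived from one of
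  $U$ by \rn{res} or \rn{open}. Use the induction hypothesis,
  Lemma~\ref{lem:answers}(\ref{a:static}) and compatibility.

\item Let the pair be $(!U,!V)$. By Lemma~\ref{lem:basic}(\ref{b:rep}), a
  transition of $!U$ has the form ${!U}\step{\mu}U'\pc{!U}$ with
  $U\pc U\step{\mu}U'$. The induction hypothesis for $(U,V)$ and the
  argument for parallel composition give $V\pc V\ans{\mu}V'$ with
  $U'\RS V'$. Hence ${!V}=V\pc V\pc{!V}\ans{\mu}V'\pc{!V}$, and
  $U'\pc{!U}\RS V'\pc{!V}$.\qedhere
\end{itemize}
\end{proof}

We say that $\cB$ \emph{transfers latent communications to} $\cS$ if,
whenever $P\RB Q$ and $P'$ is the result of a latent communication of $P$
under $\sigma$, there is an answer $Q\sigma\ans{\tau}Q'$ with $P'\RS Q'$.

\begin{lem}\label{lem:closure}
Let $\cS$ be compatible and $\cB\subseteq\cS$.
\begin{enumerate}
\item\label{c:vis} If $\cB$ transfers outputs to $\cS$, then so does
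  $\Ctx(\cB)$. The same holds for inputs.
\item\label{c:grd} If $\cB$ progresses to $\cS$, then so does
  $\Grd(\cB)$.
\item\label{c:all} If $\cB$ progresses to $\cS$ and transfers latent
  communications to $\cS$, then $\Ctx(\cB)$ progresses to $\cS$.
\item\label{c:two} If $\cB$ transfers outputs to a relation $\cS_0$ that
  transfers inputs to $\cS$, then $\cB$ transfers latent communications
  to $\cS$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first three statements it suffices, by Lemma~\ref{lem:contexts},
to treat a pair $(P\sigma,Q\sigma)$ with $P\RB Q$ that fills an unguarded
hole. Apply Lemma~\ref{lem:instances} to a transition of $P\sigma$ of the
kind under consideration.

Suppose that it stems from $P\step{\mu_0}P_0$. By assumption
$Q\ans{\mu_0}Q_0$ with $P_0\RS Q_0$. Then
$Q\sigma\ans{\mu_0\sigma}Q_0\sigma$ by
Lemma~\ref{lem:answers}(\ref{a:sub}), and $P_0\sigma\RS Q_0\sigma$.
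Otherwise the transition arises from a latent communication. This cannot
happen in (\ref{c:vis}), where the label is visible, nor in
(\ref{c:grd}), where $\sigma$ is injective. In (\ref{c:all}) it is
covered by the extra assumption.

For (\ref{c:two}), let $P\RB Q$ and consider a latent communication
\eqref{eq:latent}. There is an answer $Q\ans{o}Q_1$ with
$(P_1,Q_1)\in\cS_0$, and then an answer $Q_1\ans{c(\vec x)}Q_2$ with
$P_2\RS Q_2$. Corollary~\ref{cor:feedback} gives
$Q\sigma\ans{\tau}\Phi(Q_2)$, and $\Phi(P_2)\RS\Phi(Q_2)$ by
compatibility.
\end{proof}

We can now give a substitute for respectfulness. Call a monotone function
$\Fun$ on relations \emph{admissible} if, for every compatible $\cS$ with
$\Fun(\cS)\subseteq\cS$ and every $\cB\subseteq\cS$,
\begin{itemize}
\item[(A1)] if $\cB$ transfers inputs to $\cS$, then so does $\Fun(\cB)$;
  and
\item[(A2)] if $\cB$ progresses to $\cS$, then so does $\Fun(\cB)$.
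\end{itemize}
A union of admissible functions is admissible. So by the next proposition
any collection of admissible techniques can be nested freely with
contexts and substitutions.

\begin{prop}\label{prop:modular}
Let $\Fun$ be admissible, and let $\cS$ be the least compatible relation
with $\cR\subseteq\cS$ and $\Fun(\cS)\subseteq\cS$. If $\cR$ progresses
to $\cS$, then $\cS$ is a simulation.
\end{prop}
\begin{proof}
Let $\cB_1$ be the set of pairs in $\cS$ that transfer inputs to $\cS$.
It contains $\cR$. It is closed under $\Ctx$ by
Lemma~\ref{lem:closure}(\ref{c:vis}), and under $\Fun$ by (A1). So
$\cB_1=\cS$ by minimality. That is, $\cS$ transfers inputs to itself.

Let $\cB_2$ be the set of pairs in $\cS$ that progress to $\cS$. It
contains $\cR$, and it is closed under $\Fun$ by (A2). By the first
paragraph, Lemma~\ref{lem:closure}(\ref{c:two}) applies with
$\cS_0=\cS$, so $\cB_2$ transfers latent communications to $\cS$. By
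Lemma~\ref{lem:closure}(\ref{c:all}) it is therefore closed under $\Ctx$.
Hence $\cB_2=\cS$.
\end{proof}

Taking the identity function for $\Fun$, we obtain soundness of the plain
technique in every mode.

\begin{cor}\label{cor:plain}
If $\cR$ progresses to $\Ctx(\cR)$, then $\Ctx(\cR)$ is a simulation. If
moreover $\cR$ is symmetric and the mode is strong or weak, then $\cR$ is
contained in the bisimilarity of that mode.
\end{cor}

To compose relations we must be able to match answers as well as
transitions.

\begin{lem}\label{lem:lift}
Fix a style and a strength $\ell$. Let $\cS$ be compatible, let $M\RS N$,
and suppose that $(M,N)$ progresses to $\cS$ with strength $\ell$.
Consider an answer $M\ans{\mu}M'$ such that one of the following holds:
\begin{enumerate}
\item\label{l:strong} the answer is strong;
\item\label{l:short} the answer is short, and $\ell$ is short or weak;
\item\label{l:weak} the answer and $\ell$ are weak, and $\cS$ is a weak
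  simulation.
\end{enumerate}
Then there is an answer $N\ans{\mu}N'$ of strength $\ell$ with
$M'\RS N'$.
\end{lem}
\begin{proof}
First let the answer be direct. In cases (\ref{l:strong}) and
(\ref{l:short}), if it consists of one transition, then it is matched by
assumption. If it contains no transition, then we are in case
(\ref{l:short}) with $\mu=\tau$, and we take $N'=N$. In case
(\ref{l:weak}) we match its transitions one after the other, and join the
resulting answers by Lemma~\ref{lem:answers}(\ref{a:weak}).

Now let the answer be an echo, so that $M\ans{\tau}M''$ and
$M'=M''\pc\msg{a}{\vec x}$. By the direct case, $N\ans{\tau}N''$ with
$M''\RS N''$. Then $N'=N''\pc\msg{a}{\vec x}$ is the result of an echo of
$N$, and $M'\RS N'$ by compatibility.
\end{proof}

\begin{cor}\label{cor:preorders}
The composition of two compatible simulations of the same mode is a
simulation of that mode. The relations $\sim_\kappa$, $\approx_\kappa$
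and $\succeq_\kappa$ are compatible and transitive.
\end{cor}
\begin{proof}
The first statement follows from Lemma~\ref{lem:lift}. By
Corollary~\ref{cor:plain}, $\Ctx(\sim_\kappa)$ and $\Ctx(\approx_\kappa)$
are symmetric simulations, so $\sim_\kappa$ and $\approx_\kappa$ are
compatible. The composition of either with itself is then a symmetric
simulation, so both are transitive. In the same way
$\Ctx(\succeq_\kappa)$, and then
${\succeq_\kappa}\comp{\succeq_\kappa}$, are short simulations contained
in $\approx_\kappa$, and hence in $\succeq_\kappa$.
\end{proof}

\subsection{The main results}\label{sec:main}

We begin with the strong modes, where the target relation is closed under
transitivity. In the asynchronous style an input that is passed along a
chain of related processes may turn into an echo halfway. To pass it on
we would need the clause for $\tau$, which is what we are trying to
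prove. The following lemma avoids this circularity. When an echo appears,
we return to the original pair and perform the input \emph{before} the
output.

\begin{lem}\label{lem:echo}
Consider a strong mode. Let $\cR$ be symmetric and $\cS=\Ctx(\cR)^*$. If
$\cR$ progresses to $\cS$, then $\cR$ transfers latent communications to
$\cS$.
\end{lem}
\begin{proof}
The relation $\cS$ is a compatible equivalence. By
Lemma~\ref{lem:closure}(\ref{c:vis}), $\Ctx(\cR)$ transfers outputs and
inputs to $\cS$. A strong answer to an output is a single transition with
the same label, so outputs can be passed along any chain of pairs in
$\Ctx(\cR)$. Thus $\cS$ transfers outputs to itself.

Let $P\R Q$, and consider a latent communication
$P\step{o}P_1\step{c(\vec x)}P_2$ under $\sigma$. There is a transition
$Q\step{o}Q_1$ with $P_1\RS Q_1$. By Lemma~\ref{lem:basic}(\ref{b:out}),
$P=o\cdot P_1$ and $Q=o\cdot Q_1$. Choose a chain of pairs in $\Ctx(\cR)$
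from $P_1$ to $Q_1$. We may assume that $\vec x$ is fresh for all
processes in it. Pass the transition $P_1\step{c(\vec x)}P_2$ along this
chain for as long as the answers are direct.

If we reach the end, then $Q_1\step{c(\vec x)}Q_2$ with $P_2\RS Q_2$. By
Corollary~\ref{cor:feedback} we have $Q\sigma\step{\tau}\Phi(Q_2)$, and
$\Phi(P_2)\RS\Phi(Q_2)$, as required. In the synchronous style this is
the only case.

Otherwise we meet an echo. Then there is a process $T$, with $\vec x$
fresh for $T$, such that $P_2\RS T\pc\msg{c}{\vec x}$. Put $H=o\cdot T$.
The names in $D$ and $\vec x$ are fresh for $H$, and by
\eqref{eq:phiecho}
\begin{equation}\label{eq:H}
  \Phi(P_2)\RS H\sigma\enskip.
\end{equation}
So it suffices to find a $\tau$-transition of $Q\sigma$ whose target is
related by $\cS$ to $H\sigma$.

Since $c\notin D$, we have $P=o\cdot P_1\step{c(\vec x)}o\cdot P_2$.
Moreover
$o\cdot P_2\RS o\cdot(T\pc\msg{c}{\vec x})=H\pc\msg{c}{\vec x}$. The pair
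$(P,Q)$ belongs to $\cR$ itself, so there is an answer
$Q\ans{c(\vec x)}Q'$ with $o\cdot P_2\RS Q'$. It follows that
\begin{equation}\label{eq:Qprime}
  Q'\RS H\pc\msg{c}{\vec x}\enskip.
\end{equation}
We distinguish two cases, according to the kind of this answer.
\begin{itemize}
\item It is an echo, so $Q\step{\tau}Q''$ and $Q'=Q''\pc\msg{c}{\vec x}$.
  Then $Q'\step{\msg{c}{\vec x}}Q''$. As $\cS$ transfers outputs,
  \eqref{eq:Qprime} gives a transition
  $H\pc\msg{c}{\vec x}\step{\msg{c}{\vec x}}V$ with $Q''\RS V$. If it
  emits the displayed message, then $V=H$. If it stems from
  $H\step{\msg{c}{\vec x}}H'$, then $V=H'\pc\msg{c}{\vec x}$, which
  equals $H$ by Lemma~\ref{lem:basic}(\ref{b:out}). Hence
  $Q\sigma\step{\tau}Q''\sigma\RS H\sigma$.

\item It is direct, so $o\cdot Q_1\step{c(\vec x)}Q'$. This input must be
  performed by $Q_1$. Thus $Q_1\step{c(\vec x)}Q_2$ and $Q'=o\cdot Q_2$
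  for some $Q_2$, and therefore $Q'\step{o}Q_2$. As $\cS$ transfers
  outputs, \eqref{eq:Qprime} gives a transition
  $H\pc\msg{c}{\vec x}\step{o}V$ with $Q_2\RS V$. Because $a\neq c$, it
  stems from a transition $H\step{o}T'$, and $V=T'\pc\msg{c}{\vec x}$. By
  Lemma~\ref{lem:basic}, $H=o\cdot T'$ and $\vec x$ is fresh for $T'$.
  Corollary~\ref{cor:feedback} and \eqref{eq:phiecho} now give
  \[
    Q\sigma\step{\tau}\Phi(Q_2)\RS\Phi(T'\pc\msg{c}{\vec x})
    =(o\cdot T')\sigma=H\sigma\enskip.
  \]
\end{itemize}
In both cases \eqref{eq:H} completes the proof.
\end{proof}

\begin{thm}\label{thm:strong}
For $\kappa\in\{\sy,\as\}$, every strong $\kappa$-bisimulation up to
congruence is contained in $\sim_\kappa$.
\end{thm}
\begin{proof}
Let $\cR$ be the union of $\sim_\kappa$ and the given relation, and put
$\cS=\Ctx(\cR)^*$. Then $\cR$ is symmetric and progresses to $\cS$. By
Lemmas~\ref{lem:echo} and~\ref{lem:closure}(\ref{c:all}), $\Ctx(\cR)$
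progresses to $\cS$. By Lemma~\ref{lem:lift}(\ref{l:strong}), every
strong answer, and in particular every transition, can now be passed
along a chain of pairs in $\Ctx(\cR)$, with consecutive results related
by $\cS$. Since $\cS$ is transitive, it is a strong simulation. It is
also symmetric, so $\cR\subseteq\cS\subseteq{\sim_\kappa}$.
\end{proof}

In the weak modes the target relation need not be symmetric or
transitive, so the argument of Lemma~\ref{lem:echo} is not available.
Here the output condition breaks the circularity.

\begin{thm}\label{thm:weak}
Every weak $\sy$-bisimulation up to context is contained in
$\approx_\sy$. Every weak $\as$-bisimulation up to context that satisfies
the output condition is contained in $\approx_\as$, and this condition
cannot be omitted.
\end{thm}
\begin{proof}
The last claim is Proposition~\ref{prop:unsound}. For the others, let
$\cR$ be a weak $\kappa$-bisimulation up to context that satisfies the
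output condition; for $\kappa=\sy$ this is no restriction. We work in the
weak mode of style $\kappa$. Put
$\cS={\succeq_\kappa}\comp\Ctx(\cR)\comp{\approx_\kappa}$, and let
$\cS_0$ be the relation displayed in Definition~\ref{def:outcond}. By
Corollary~\ref{cor:preorders}, $\cS$ is compatible, contains $\Ctx(\cR)$,
and satisfies
\begin{equation}\label{eq:absorb}
  {\succeq_\kappa}\comp\cS\comp{\approx_\kappa}\ \subseteq\ \cS\enskip.
\end{equation}

We first show that $\cS_0$ transfers inputs to $\cS$. Let
$(P,Q)\in\cS_0$, and let $P\step{\mu}P'$ with $\mu$ an input. There are
two cases.
\begin{itemize}
\item $P\succeq_\sy M\mathrel{\Ctx(\cR)}N\approx_\kappa Q$. Then $M$
  answers with a single input transition $M\step{\mu}M'$, where
  $P'\succeq_\sy M'$ and hence $P'\succeq_\kappa M'$. By
  Lemma~\ref{lem:closure}(\ref{c:vis}) there is an answer $N\ans{\mu}N'$
  with $M'\RS N'$.
\item $P\succeq_\kappa M\mathrel{\Grd(\cR)}N\approx_\kappa Q$. Then $M$
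  has a short answer, possibly an echo, whose result $M'$ satisfies
  $P'\succeq_\kappa M'$. By Lemma~\ref{lem:closure}(\ref{c:grd}), $(M,N)$
  progresses to $\cS$. So Lemma~\ref{lem:lift}(\ref{l:short}) gives an
  answer $N\ans{\mu}N'$ with $M'\RS N'$.
\end{itemize}
In both cases Lemma~\ref{lem:lift}(\ref{l:weak}), applied to
$\approx_\kappa$, gives an answer $Q\ans{\mu}Q'$ with
$N'\approx_\kappa Q'$. Then $P'\RS Q'$ by \eqref{eq:absorb}.

Since $\cR$ transfers outputs to $\cS_0$,
Lemma~\ref{lem:closure}(\ref{c:two}) shows that it transfers latent
communications to $\cS$. By Lemma~\ref{lem:closure}(\ref{c:all}),
$\Ctx(\cR)$ progresses to $\cS$.

Now let $P\succeq_\kappa M\mathrel{\Ctx(\cR)}N\approx_\kappa Q$, and
consider an arbitrary transition of $P$. It is matched by a short answer
of $M$. This is matched by a weak answer of $N$, by
Lemma~\ref{lem:lift}(\ref{l:short}), and that in turn by a weak answer of
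$Q$, by Lemma~\ref{lem:lift}(\ref{l:weak}). By \eqref{eq:absorb}, $\cS$
relates the derivative of $P$ to the result of the last answer. So $\cS$
is a weak simulation.

By Corollary~\ref{cor:preorders}, ${\approx_\kappa}\comp\cS$ is then a
weak simulation as well. It equals
${\approx_\kappa}\comp\Ctx(\cR)\comp{\approx_\kappa}$, which is symmetric
and contains $\cR$. Hence $\cR\subseteq{\approx_\kappa}$.
\end{proof}

\end{document}
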